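# Equation of state and absence of phase separation for active particles with environmental memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active particles whose propulsion responds to their own past motion can move exactly like ordinary persistent particles when isolated, and yet fail to undergo motility-induced phase separation (MIPS). Besse and Voituriez observed this in simulations with a single-exponential memory and supported it by a scaling argument. We derive the equation of state of such particles, for any number of internal modes and any coupling strength, in the limit where memory is slow compared with collisions. The pressure depends on the memory kernel only through its integral, and on the interactions only through the pressure and self-diffusion coefficient of the passive fluid. For hard-core particles on a lattice of dimension $d\ge2$, we prove that this pressure increases strictly with density, however persistent the particles are. Phase coexistence and the spinodal instability are therefore both excluded. The proof rests on a new inequality for self-diffusion in the exclusion process. The suppression also has limits: a modest colored noise, or a cooperative slowing down with density, restores the instability.

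## Introduction

Motile cells and synthetic swimmers are commonly described as particles pushed by a persistent random force. With repulsive interactions such particles undergo MIPS [1]. Mechanically, crowding reduces the active contribution to the pressure, and the total pressure becomes a nonmonotonic function of density [2,3].

This picture assumes that propulsion ignores the obstacles a particle meets. Besse and Voituriez [4] argued that agents with internal states generically violate this assumption, and introduced memory particles (MPs), whose propulsion is a linear functional of their past velocity. A free persistent MP has the same trajectory statistics as a suitably matched active Ornstein–Uhlenbeck particle (AOUP). In their simulations of soft discs, however, the AOUPs phase separate and the MPs do not. Their explanation is that confinement makes MPs effectively Brownian. Di Terlizzi, Koehler and Treado [5] later found numerically that a passive viscoelastic memory can also suppress MIPS, and described this with an effective Péclet number. Neither argument gives an equation of state, or decides whether suppression holds for all densities, persistences and kernels.

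We address these questions by combining the hydrodynamics of labelled particles [6–8] with the active impulse of Ref. [9]. The main results are the equation of state, Eq. (9), and its strict monotonicity for hard-core lattice particles, Eq. (13). The hydrodynamic description relies on the usual local-equilibrium hypothesis. The monotonicity is a mathematical theorem and involves no approximation of the transport coefficients. Derivations are in the Supplementary Material (SM).

## General framework: interacting particles with slow memory

Each Cartesian coordinate $x$ of each particle is coupled to a vector $s$ of internal variables, which sets the propulsion force, or polarity, $p$:

$$
\dot x=p+F+\sqrt{2D}\,\eta,\qquad \dot s=-As+q\,\dot x+\sqrt2\,\Sigma\lambda,\qquad p=-\kappa^{T}s. \tag{1}
$$

Here $F$ is the interaction force, $\eta$ and $\lambda$ are independent unit white noises, $q$ and $\kappa$ are constant vectors, and the eigenvalues of $A$ have positive real parts. Eliminating $s$ gives the generalized Langevin equation of Ref. [4],

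$$
\dot x(t)+\int_{-\infty}^t k(t-t')\,\dot x(t')\,dt'=F+\sqrt{2D}\,\eta+\xi,\qquad k(t)=\kappa^Te^{-At}q, \tag{2}
$$

where $\xi$ is the colored noise generated by $\lambda$. The kernel $k$ can contain any number of decaying or oscillating modes. We assume that friction is positive at all frequencies, $1+\int_0^\infty k(t)\cos\omega t\,dt>0$, and define

$$
\chi=\int_0^\infty k\,dt=\kappa^TA^{-1}q>-1,\qquad D_a=\int_0^\infty\langle\xi(t)\xi(0)\rangle\,dt=|\kappa^TA^{-1}\Sigma|^2. \tag{3}
$$

A free particle has long-time diffusivity $D_\star=(D+D_a)/(1+\chi)^2$. The models compared in Ref. [4] are special cases.

(i) MPs have $\Sigma=0$, so $D_a=0$. They are persistent for $\chi<0$, and arbitrarily so as $\chi\to-1$. The minimal MP has $A=\alpha$, $q=1$ and $\chi=\kappa/\alpha$.

(ii) AOUPs have $q=0$, so $\chi=0$. The AOUP matched to a persistent MP has $D_a=D_\star-D$.

(iii) Equilibrium dimers obey the fluctuation–dissipation relation, so $D_a=\chi D$.

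We also consider hard-core particles on $\mathbb Z^d$. A particle jumps by a unit vector $e$ at rate $D\exp(e\cdot p/2D)$ if the target site is empty, and $s$ evolves as in Eq. (1).

Setting $p=0$ defines a passive fluid, which we take to be in a single ergodic phase. It has pressure $P_0(\rho)$, self-diffusion coefficient $D\mu(\rho)$ and collective mobility $\mu_c(\rho)$, with $0<\mu,\mu_c\le1$. Off lattice $\mu_c=1$. On the lattice $\mu_c=1-\rho$ and $P_0=-D\ln(1-\rho)$, while $\mu$ is not known in closed form.

The slow-memory limit is $A\to\varepsilon^2A$, $\kappa\to\varepsilon^2\kappa$ with $\varepsilon\to0$. It leaves $\chi$, $D_a$ and $D_\star$ unchanged, and makes the memory length much larger than a particle. The density $\psi(x,s,t)$ then obeys (SM I)

$$
\partial_t\psi+\tilde\nabla\cdot J=\nabla_s\cdot(As\,\psi)+\Sigma\Sigma^T\!:\!\nabla_s\nabla_s\psi, \tag{4}
$$

$$
J=\mu\Big[(p-\bar p)\psi-D\rho\,\tilde\nabla\frac{\psi}{\rho}\Big]+\frac{\psi}{\rho}\,j,\qquad j=\mu_c\,(\rho\bar p-\nabla P_0). \tag{5}
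$$

Here $\rho=\int\psi\,ds$, a bar denotes the local average over $s$, and $\tilde\nabla=\nabla_x+q\cdot\nabla_s$. The total particle current is $j$.

## Environment sensing

The mechanism proposed in Ref. [4] is that interactions reduce the polarity of MPs. This was computed there for a harmonic trap, and it holds much more generally. For any number of minimal MPs off lattice, with any smooth potential energy and any memory time, the stationary polarity per degree of freedom satisfies (SM II)

$$
\langle p^2\rangle\le\frac{\kappa^2D}{\alpha+\kappa}. \tag{6}
$$

The right-hand side is the free-particle value. In the slow-memory limit the reduction in a homogeneous fluid is explicit (SM III):

$$
\langle p^2\rangle=\frac{\kappa^2D\,\mu(\rho)}{\alpha+\kappa\,\mu(\rho)}. \tag{7}
$$

Activity thus vanishes only when self-diffusion does. A decrease of activity with density does not settle the question of MIPS, since it also lowers the pressure of dense regions. We therefore compute the pressure.

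## Equation of state

Let $g=-\kappa^TA^{-1}s$ be the impulse that the present internal state would deliver if it relaxed freely. Equations (4) and (5) imply the force balance (SM III)

$$
\Big(\frac1{\mu_c}+\chi\Big)j+\partial_t(\rho\bar g)=-\nabla\cdot\Pi,\qquad \Pi_{ab}=P_0\,\delta_{ab}+\int g_aJ_b\,ds. \tag{8}
$$

In a homogeneous steady state, $j=0$ and $\Pi$ reduces to the pressure

$$
\boxed{P(\rho)=P_0(\rho)+(D_a-\chi D)\,\frac{\rho\,\mu(\rho)}{1+\chi\,\mu(\rho)}.} \tag{9}
$$

No expansion in $\rho$, $\chi$ or $D_a$ is involved. The result has four consequences.

(i) The shape of the kernel is irrelevant. The active pressure is proportional to $D_a-\chi D$, the violation of the fluctuation–dissipation relation at zero frequency, and it vanishes for equilibrium dimers.

(ii) Across a stationary flat interface between homogeneous phases, $j=0$ and the normal component of $\Pi$ is constant. Coexisting phases must have the same $P$, whatever the structure of the interface.

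(iii) At long wavelengths,

$$
\partial_t\rho=\nabla\cdot\Big[\frac{\mu_c}{1+\chi\mu_c}\,\nabla P(\rho)\Big], \tag{10}
$$

so the spinodal region is the set where $P'(\rho)<0$.

(iv) For noninteracting particles, Eq. (4) is exact at any memory time. At a hard wall the normal component of $J$ vanishes, so the normal stress there is $D\rho_{\rm wall}$. MPs in a half-space therefore satisfy $\rho_{\rm wall}/\rho_{\rm bulk}=1/(1+\chi)$ for every kernel. To first order this is $1-\chi$, the large-box limit of the perturbative Eq. (12) of Ref. [4].

## Suppressed motility-induced phase separation

Equation (9) separates MPs from AOUPs for any interaction. For persistent MPs the active pressure stays below $D\rho\mu/(1-\mu)$, however large $D_\star$ is. For the matched AOUPs it equals $(D_\star-D)\rho\mu$ and grows without bound.

For MPs, differentiation gives

$$
P'=P_0'-D+D\,\frac{1+\chi\,m}{(1+\chi\mu)^2},\qquad m=\mu-\rho\mu'. \tag{11}
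$$

Suppose that the passive fluid is no more compressible than an ideal gas, $P_0'\ge D$, and that $0\le m\le1$. Then $P'>0$ for every $\chi>-1$. The condition $m\le1$ says that the slowing down per unit density, $(1-\mu)/\rho$, does not increase with density. It concerns the passive fluid alone, and we prove it for hard-core lattice particles in SM IV.

**Theorem.** *For the symmetric nearest-neighbour exclusion process on $\mathbb Z^d$ with $d\ge2$, both $\mu(\rho)$ and $[1-\mu(\rho)]/\rho$ are nonincreasing on $(0,1)$. In particular,*

$$
0\le\mu-\rho\mu'\le1. \tag{12}
$$

Earlier work established a variational formula for $\mu$ [10], its smoothness [11], and its expansions near $\rho=0$ and $\rho=1$ together with accurate approximations [12,13]. To our knowledge the upper bound in Eq. (12) is new. Inserting Eq. (12) in Eq. (11) gives

$$
\boxed{P'(\rho)\ \ge\ \frac{D\rho}{1-\rho}+\frac{D\,\min(1,\,1+\chi)}{(1+\chi\mu)^2}\ >\ 0.} \tag{13}
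$$

Hard-core lattice MPs with slow memory therefore have no spinodal, and no two of their homogeneous phases can coexist. This holds at every density, in every dimension $d\ge2$, and for every kernel in the class (2).

The slow-memory limit does not remove MIPS by itself. On the same square lattice and in the same limit, the matched AOUPs have a spinodal region whenever $D_\star\ge21D$ (SM V).

## Restored phase separation

Environmental memory does not always suppress the instability. We give two cases in which it returns.

(i) *Colored noise.* Reference [4] takes the noise to be white. This choice matters for the phase behaviour. On the square lattice, if

$$
\frac{D_a}{D}>\frac{(\pi-1)(\pi-2)}{3\pi-2}\approx0.33, \tag{14}
$$

then a spinodal region exists for all $\chi$ sufficiently close to $-1$ (SM V). Internal noise with one third of the strength of the white noise is thus enough at high persistence.

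(ii) *Cooperative slowing down.* Consider particles whose only interaction is a friction $1+\rho^2/\rho_*^2$, with $\rho$ averaged over many neighbours and with detailed balance for the ideal-gas measure when $p=0$. Then $P_0=D\rho$ and $\mu=\mu_c=(1+\rho^2/\rho_*^2)^{-1}$. The maximum of $m$ is $9/8$, reached at $\rho^2=\rho_*^2/3$. By Eq. (11), white-noise MPs have a spinodal region exactly when $\chi<-8/9$, that is, when $D_\star>81D$.

In the second case there is no attraction, and Eq. (7) shows that minimal MPs do become Brownian at high density. That property alone is therefore insufficient to prevent the instability.

## Discussion

For slow memory, the stability of the whole class (2) against bulk phase separation is controlled by two numbers, $\chi$ and $D_a/D$, and by two equilibrium functions, $P_0$ and $\mu$. For hard-core lattice MPs this turns the numerical observation of Ref. [4] into a result valid at all densities and persistences, and extends it to multimode and oscillatory kernels.

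Several questions remain open. We have not proved convergence of the particle system to Eq. (4); proofs exist for closely related lattice gases [6,7]. The limit is taken at fixed $\chi$, and it covers neither memory as fast as collisions nor nonintegrable kernels. Monotonicity of $P$ does not rule out patterns of finite wavelength. Finally, Eq. (9) applies to the soft discs of Ref. [4] in their fluid phase, but we have proved Eq. (12) only on the lattice. For discs, the sign of $P'$ can now be decided for all kernels at once from measurements on the passive fluid.

---

# Supplementary Material

## I. Hydrodynamic description

Under the slow-memory scaling, $s=O(\varepsilon^{-1})$ and $p=O(\varepsilon)$. We consider profiles varying on lengths $\varepsilon^{-1}$ and times $\varepsilon^{-2}$. The variable $s-qx$ is unaffected by displacements and changes appreciably only over times $\varepsilon^{-2}$. On collision timescales it is a conserved label.

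The system is thus a mixture of mechanically identical species $\sigma$, of densities $\psi_\sigma$, driven by weak forces $p_\sigma$. Assuming local equilibrium, the currents follow from linear response:

$$
J_\sigma=\sum_{\sigma'}M_{\sigma\sigma'}\Big[p_{\sigma'}-\frac{\nabla P_0}{\rho}-D\nabla\ln\frac{\psi_{\sigma'}}{\rho}\Big].
$$

The last two terms form minus the gradient of the chemical potential of species $\sigma'$.

In the passive fluid, labels are independent of trajectories. The Green–Kubo formula for $M$ therefore splits into a same-particle term $\mu\psi_\sigma\delta_{\sigma\sigma'}$ and a distinct-particle term proportional to $\psi_\sigma\psi_{\sigma'}$. The definition $\sum_{\sigma\sigma'}M_{\sigma\sigma'}=\rho\mu_c$ fixes the latter:

$$
M_{\sigma\sigma'}=\mu\,\psi_\sigma\delta_{\sigma\sigma'}+(\mu_c-\mu)\,\frac{\psi_\sigma\psi_{\sigma'}}{\rho}.
$$

For exclusion this is Quastel's mobility matrix [6,13]. A gradient at fixed $s-qx$ is $\tilde\nabla$, which gives Eq. (5). The slow evolution of the label supplies the right-hand side of Eq. (4).

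## II. Bound on the polarity

Collect all $n$ coordinates in $x$ and all internal variables in $s$, and let $U(x)$ be the potential energy. We assume a smooth positive stationary density $W(x,s)$ that decays fast enough to integrate by parts. Define $v=-\kappa s-\nabla U-D\tilde\nabla\ln W$. Stationarity reads $\tilde\nabla\cdot(vW)=\alpha\nabla_s\cdot(sW)$, so for any function $\phi$,

$$
\langle v\cdot\tilde\nabla\phi\rangle=\alpha\langle s\cdot\nabla_s\phi\rangle.
$$

The choices $\phi=U$, $|s|^2/2$ and $\ln W$ give

$$
\langle v\cdot\nabla U\rangle=0,\qquad\langle v\cdot s\rangle=\alpha\langle|s|^2\rangle,\qquad\langle v\cdot\tilde\nabla\ln W\rangle=-\alpha n.
$$

The last relation is an information-flow balance of the type used in Ref. [14]. Together they yield $\langle|v|^2\rangle=\alpha nD-\alpha\kappa\langle|s|^2\rangle$, and hence

$$
0\le\langle|v-\alpha s|^2\rangle=\alpha\big[nD-(\alpha+\kappa)\langle|s|^2\rangle\big].
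$$

Since $p=-\kappa s$, this is Eq. (6).

## III. Force balance and pressure

The impulse satisfies $\tilde\nabla_bg_a=-\chi\delta_{ab}$ and $(As)\cdot\nabla_sg_a=p_a$. Multiplying Eq. (4) by $g_a$ and integrating over $s$ gives

$$
\partial_t(\rho\bar g_a)+\sum_b\partial_b\!\int g_aJ_b\,ds+\chi j_a=-\rho\bar p_a.
$$

Substituting $\rho\bar p=j/\mu_c+\nabla P_0$ gives Eq. (8).

In a homogeneous steady state, Eq. (8) forces $j=0$, because $1+\chi\mu_c>0$. Then $\bar p=0$ and $J=\mu(p\psi-D\tilde\nabla\psi)$. Fix any direction $a$ and put $P_{\rm act}=\int g_aJ_a\,ds$. The expression for $J$, and the moment of Eq. (4) against $g_a^2/2$, give respectively

$$
P_{\rm act}=\rho\mu\,(\overline{g_ap_a}-\chi D),\qquad \chi P_{\rm act}=\rho\,(D_a-\overline{g_ap_a}).
$$

Eliminating $\overline{g_ap_a}$ gives Eq. (9). For the minimal MP, $g=p/\alpha$, and eliminating $P_{\rm act}$ gives Eq. (7).

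To obtain Eq. (10) we check that $\rho$ is the only slow field. At uniform density, $\bar s$ relaxes with the matrix $A+\mu_cq\kappa^T$, and $s-\bar s$ is an Ornstein–Uhlenbeck process with the matrix $A+\mu q\kappa^T$. With $\hat k$ the Laplace transform of $k$,

$$
\det(z+A+\nu q\kappa^T)=\det(z+A)\,[1+\nu\hat k(z)].
$$

Positivity of the friction and the minimum principle give ${\rm Re}[1+\nu\hat k(z)]>0$ for ${\rm Re}\,z\ge0$ and $0\le\nu\le1$. Both matrices are therefore stable. To leading order in gradients, $\Pi_{ab}=P(\rho)\delta_{ab}$ and the time derivative in Eq. (8) is negligible. With $\partial_t\rho=-\nabla\cdot j$, this gives Eq. (10).

## IV. Proof of the theorem

We write $1-\mu+\rho\mu'$ as a positive term minus a sum over correlations involving two or more sites, and then show that the positive term dominates.

### A. Variational problem

Let $\zeta$ be the occupation variables seen from the tagged particle, distributed as a Bernoulli measure of density $\rho$ on $\mathbb Z^d\setminus\{0\}$. Let $\zeta^{xy}$ be the configuration with sites $x$ and $y$ exchanged, and $\tau_i\zeta$ the configuration after the tagged particle jumps by $e_i$. Spohn's formula [10,11] reads

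$$
\mu=\inf_\Phi\Big\{\sum_{i=1}^d\big\langle(1-\zeta_{e_i})[\delta_{i1}+\Phi(\tau_i\zeta)-\Phi(\zeta)]^2\big\rangle+\frac12\sum_{xy}\big\langle[\Phi(\zeta^{xy})-\Phi(\zeta)]^2\big\rangle\Big\}.
$$

Here $\Phi$ depends on finitely many sites, and $xy$ runs over the bonds that avoid the origin. Jumps by $-e_i$ contribute as much as jumps by $e_i$ and have been combined with them.

As in Ref. [11], expand in the orthonormal basis indexed by finite sets $S$:

$$
\Phi=\sum_{S\ne\emptyset}f(S)\prod_{x\in S}\frac{\zeta_x-\rho}{\sqrt{\rho(1-\rho)}},\qquad \mathcal E_n=\frac12\sum_{xy}\sum_{|S|=n}[f(S^{xy})-f(S)]^2.
$$

For $|S|=n$ with $0,e_i\notin S$, define

$$
a_n(i,S)=\sqrt{1-\rho}\,\big[\delta_{i1}\delta_{n0}+f(S-e_i)-f(S)\big],
$$

$$
b_n(i,S)=\sqrt\rho\,\big[f((S-e_i)\cup\{-e_i\})-f(S\cup\{e_i\})\big],
$$

and $r_n=a_n-b_n$. Dot products and norms below are sums over $(i,S)$. Setting $\zeta_{e_i}=0$ and using orthonormality gives

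$$
\mu=\inf_f\Big\{\sum_{n\ge1}\mathcal E_n+\sum_{n\ge0}|r_n|^2\Big\}. \tag{S1}
$$

Restrict $f$ to subsets of the box $[-L,L]^d$ and call the minimum $\mu_L$, so that $\mu_L\downarrow\mu$. The restricted problem is finite-dimensional and strictly convex. Its minimizer $f$ is unique and smooth in $\rho$. By uniqueness, $f$ is odd under $x_1\to-x_1$ and invariant under the lattice symmetries that fix $e_1$. All quantities below refer to this minimizer, and all sums are finite.

### B. Density derivative

Put $X_n=r_n\cdot a_n$ and $Y_n=r_n\cdot b_n$. The definition of $r_n$, and stationarity under a rescaling of $f$ on sets of size $n$, give

$$
X_n=Y_n+|r_n|^2\quad(n\ge0),\qquad Y_{n-1}=X_n+\mathcal E_n\quad(n\ge1). \tag{S2}
$$

These quantities vanish at large $n$. Hence $X_0\ge Y_0\ge X_1\ge Y_1\ge\dots\ge0$, and summing gives $\mu_L=X_0$. Differentiating Eq. (S1) at fixed $f$,

$$
\mu_L'=-\frac1{1-\rho}\sum_{n\ge0}X_n-\frac1\rho\sum_{n\ge0}Y_n\le0. \tag{S3}
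$$

Write $\mathcal E=\sum_n\mathcal E_n$. We have $\sum_{n\ge1}X_n=\sum_{n\ge0}Y_n-\mathcal E$ and $1-\rho-X_0=a_0\cdot b_0=Y_0+|b_0|^2$. Equation (S3) then becomes

$$
(1-\rho)(1-\mu_L+\rho\mu_L')=|b_0|^2+\rho\,\mathcal E-\sum_{n\ge1}Y_n. \tag{S4}
$$

It remains to show that the right-hand side is nonnegative.

### C. The network of nearest neighbours

Let $V=\{\pm e_1,\dots,\pm e_d\}$. View $\mathbb Z^d\setminus\{0\}$ as a network of unit resistors, and let $\mathcal L$ be the Laplacian of the equivalent network on $V$. It is defined as a limit over boxes; free and wired boundary conditions give the same limit on $\mathbb Z^d$ [15].

On functions of zero sum on $V$, reinstating the origin adds the identity to $\mathcal L$. Thus $(\mathcal L+1)^{-1}$ acts on these functions as the lattice Green function

$$
G(x)=\int_0^\infty\prod_ie^{-2t}I_{x_i}(2t)\,dt,
$$

of which only differences are needed in $d=2$. The zero-sum functions are spanned by dipoles $\delta_{e_i}-\delta_{-e_i}$ and quadrupoles $\delta_{e_i}+\delta_{-e_i}-\delta_{e_j}-\delta_{-e_j}$. The corresponding eigenvalues of $(\mathcal L+1)^{-1}$ are

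$$
G(0)-G(2e_1)\qquad\text{and}\qquad G(0)+G(2e_1)-2G(e_1+e_2).
$$

Turán's inequality $I_1^2\ge I_0I_2$ for the modified Bessel functions [16] gives $G(e_1+e_2)\ge G(2e_1)$. The dipoles therefore carry the smallest nonzero eigenvalue of $\mathcal L$.

This eigenvalue equals $2/\beta$, where $\beta$ is the resistance between $e_1$ and $-e_1$. In $d=2$ the classical value $G(0)-G(2e_1)=1-2/\pi$ gives $\beta=\pi-2$. Adding bonds lowers resistances, so

$$
\beta\le\pi-2\qquad\text{for all }d\ge2. \tag{S5}
$$

### D. Lower bound on the positive terms

By definition $|a_1|^2=(1-\rho)\mathcal E_1$. From $|r_1|^2\le X_1\le|r_1||a_1|$ we get $X_1\le(1-\rho)\mathcal E_1$. Equation (S2) then gives $\mathcal E_1\ge Y_0/(2-\rho)$.

Let $\phi$ be the potential of a unit current from $-e_1$ to $e_1$, with the outside of the box grounded. Its energy and its voltage drop both equal a number $\beta_L$, and $\beta_L\to\beta$. Take $t\phi$, supported on one-site sets, as a trial function in Eq. (S1):

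$$
\mu_L\le\min_t\Big[(\sqrt{1-\rho}-\sqrt\rho\,\beta_Lt)^2+(2-\rho)\beta_Lt^2\Big]=\frac{(1-\rho)(2-\rho)}{2-\rho+\rho\beta_L}. \tag{S6}
$$

For $L\to\infty$ the right-hand side is the Nakazato–Kitahara approximation [12].

By symmetry, $a_0$, $b_0$ and $r_0$ have only an $i=1$ component, and $\mu_L=r_0a_0$. Equation (S6) says that $0\le r_0\le a_0(2-\rho)/(2-\rho+\rho\beta_L)$. Hence $b_0\ge\rho\beta_Lr_0/(2-\rho)$, and so $b_0^2\ge\rho\beta_LY_0/(2-\rho)$. Altogether,

$$
|b_0|^2+\rho\,\mathcal E\ge(1+\beta_L)\,\frac{\rho Y_0}{2-\rho}. \tag{S7}
$$

### E. Sets of three or more sites

We first show that $|a_n|^2\le n\mathcal E_n$. Transform $S$ into $S-e_i$ by moving its points one at a time, in increasing lexicographic order with $x_i$ as the leading coordinate. Each target site is empty, and it is not the origin because $e_i\notin S$. The moves preserve the order of the points. An intermediate set together with its moving point therefore determines $S$, so no move is used twice. The Cauchy–Schwarz inequality over the $n$ moves proves the claim.

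For $n\ge3$, it follows from Eq. (S2) that

$$
Y_n\le X_n\le|r_n|\sqrt{n\mathcal E_n}\le\frac{\sqrt n}{2}\,(|r_n|^2+\mathcal E_n)\le\frac n3\,(Y_{n-1}-Y_n).
$$

Summation by parts gives $\sum_{n\ge3}Y_n\le Y_2+\frac13\sum_{n\ge3}Y_n$, so $\sum_{n\ge3}Y_n\le\frac32Y_2$. Since $Y_2\le X_2=Y_1-\mathcal E_2$,

$$
\sum_{n\ge1}Y_n\le\frac72Y_1-\frac52\mathcal E_2\le\frac{49}{40}\,\frac{Y_1^2}{\mathcal E_2}. \tag{S8}
$$

We may assume $\mathcal E_2>0$. Otherwise $f$ vanishes on pairs, so $Y_n=0$ for all $n\ge1$ and Eq. (S4) is already nonnegative.

### F. Sets of two sites

For $y\notin V$, let $\bar f(y)$ be the mean of $f(\{e,y\})$ over $e\in V$. For $y\in V$, set $\bar f(y)=0$. Define $h(e,y)=f(\{e,y\})-\bar f(y)$ for $e\in V$ and $y\ne0,e$. We claim that

$$
H:=\sum_{y\notin V}\sum_{e\in V}h(e,y)^2+\frac12\sum_{y\in V}\sum_{e\in V\setminus\{y\}}h(e,y)^2\le\frac\beta2\,\mathcal E_2. \tag{S9}
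$$

We use the octopus inequality of Caputo, Liggett and Richthammer (Theorem 2.3 of Ref. [17]; see Ref. [18] for an earlier application to exclusion). On a finite graph with conductances $c_{xy}$, eliminate a vertex $x$ by deleting its bonds and replacing each $c_{yz}$ by $c_{yz}+c_{xy}c_{xz}/\sum_wc_{xw}$. Specialized to functions of sets, the inequality states that this does not increase

$$
\frac12\sum_{yz}c_{yz}\sum_S[f(S^{yz})-f(S)]^2.
$$

Eliminate all sites outside $V$ in a large box, and let that box grow. Then $\mathcal E_2$ is at least the energy of $f$ under exchanges within $V$, with the conductances of $\mathcal L$. Two kinds of pairs contribute.

(i) For each $y\notin V$, the pairs $\{e,y\}$ contribute at least $(2/\beta)\sum_eh(e,y)^2$, by Sec. C.

(ii) On pairs inside $V$, symmetry forces $f(\{e,e'\})=\varphi(e)+\varphi(e')$ with $\varphi\propto\delta_{e_1}-\delta_{-e_1}$. This is an eigenfunction of the exchange dynamics with eigenvalue $2/\beta$. It contributes $(2/\beta)\sum_{\{e,e'\}}f(\{e,e'\})^2$.

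Adding the two contributions proves Eq. (S9).

Next define

$$
w=r_1+\frac{b_1}{2-\rho}=\frac{(1-\rho)r_1+a_1}{2-\rho},\qquad\nabla\bar f(i,y)=\bar f(y-e_i)-\bar f(y).
$$

Vary the one-site part of $f$ in the direction $\bar f$, which is supported in the box. This leaves $b_0$ unchanged because $\bar f$ vanishes on $V$, so stationarity gives $w\cdot\nabla\bar f=0$. Moreover,

$$
b_1(i,y)=\sqrt\rho\,\big[\nabla\bar f(i,y)+h(-e_i,y-e_i)-h(e_i,y)\big].
$$

Therefore

$$
Y_1=w\cdot b_1-\frac{|b_1|^2}{2-\rho}\le\sqrt\rho\sum_{i,y}w(i,y)\big[h(-e_i,y-e_i)-h(e_i,y)\big].
$$

Each $h(e,y)$ occurs exactly once in this sum. No two sites of $V$ are adjacent, so at most one of $y$ and $y-e_i$ lies in $V$. The Cauchy–Schwarz inequality with the weights $1$ and $1/2$ of Eq. (S9) gives $Y_1^2\le3\rho|w|^2H$. By convexity,

$$
|w|^2\le\frac{(1-\rho)|r_1|^2+|a_1|^2}{2-\rho}\le\frac{(1-\rho)(X_1+\mathcal E_1)}{2-\rho}\le\frac{Y_0}{2-\rho}.
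$$

Combining these bounds,

$$
\frac{Y_1^2}{\mathcal E_2}\le\frac{3\beta}{2}\,\frac{\rho Y_0}{2-\rho}. \tag{S10}
$$

### G. Conclusion

Equations (S4), (S7), (S8) and (S10) give

$$
(1-\rho)(1-\mu_L+\rho\mu_L')\ge\Big(1+\beta_L-\frac{147}{80}\,\beta\Big)\frac{\rho Y_0}{2-\rho}.
$$

The bracket does not depend on $\rho$ and tends to $1-67\beta/80$. This limit is positive by Eq. (S5), since $\pi-2<1.15<80/67$.

For large $L$, the function $(1-\mu_L)/\rho$ is thus nonincreasing on $(0,1)$, and so is $\mu_L$ by Eq. (S3). Both properties pass to the pointwise limit $\mu$. Since $\mu$ is smooth [11], Eq. (12) follows. ∎

## V. Instabilities on the square lattice

Here $\beta=\pi-2$. The known expansion $\mu=1-(1+\beta/2)\rho+O(\rho^2)$ [13], the theorem and Eq. (S6) give

$$
1-\frac\pi2\rho\le\mu\le\frac{(1-\rho)(2-\rho)}{2-\rho+\rho\beta}. \tag{S11}
$$

*Matched AOUPs.* The pressure is $P=-D\ln(1-\rho)+D_a\rho\mu$. Equation (S11) gives

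$$
P(1/\pi)\ge0.383D+0.159D_a,\qquad P(4/5)\le1.610D+0.091D_a.
$$

For $D_a\ge20D$, that is $D_\star\ge21D$, the first value exceeds the second. Hence $P'<0$ somewhere between these densities.

*Colored noise.* Set $\chi=-1$ in Eq. (9). Then

$$
P=P_0+(D+D_a)\frac{\rho\mu}{1-\mu}\le-D\ln(1-\rho)+(D+D_a)\frac{(1-\rho)(2-\rho)}{2+\beta-\rho}.
$$

Both sides tend to $2(D+D_a)/(2+\beta)$ as $\rho\to0$. The initial slope of the right-hand side is

$$
D-(D+D_a)\frac{4+3\beta}{(2+\beta)^2},
$$

which is negative under condition (14). There are then densities $0<\rho_1<\rho_2$ with $P(\rho_1)>P(\rho_2)$. By continuity, this inequality persists for $\chi$ close to $-1$.
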